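\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\GCV}{\mathrm{GCV}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\argmin}{argmin}

\title{On generalized cross-validation for tuning the Lasso\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized cross-validation (GCV) is a standard way of choosing the penalty in regularized regression. For ridge regression it remains reliable up to interpolation. For the Lasso with more predictors than observations, it has been justified only on ranges of penalties that stay away from zero, and it has been open whether its global minimizer is asymptotically optimal. We show that it is not. For well-conditioned Gaussian designs with $n$ observations and between $(1+c)n$ and polynomially many predictors, GCV selects the smallest knot of the Lasso path, a fit with exactly $n-1$ variables, with probability tending to one. In the isotropic proportional model the minimal GCV value is of order $1/n$ and has an explicit limit distribution, and the selected fit is strictly suboptimal for every signal distribution. We also prove a finite sample bound for GCV that holds simultaneously for all penalties, for any Gaussian design and any signal. It shows that optimality is restored by discarding the fits with more than $n-m$ variables, where $m$ grows slightly faster than $\log n$. No fixed $m$ suffices.
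\end{abstract}

\noindent\textbf{Keywords.} Lasso, Generalized Cross-Validation, Tuning Parameter Selection, Basis Pursuit, Kac--Rice Formula

\smallskip
\noindent\textbf{AMS subject classifications.} 62J07, 62E20, 60G15, 60F05

\section{Introduction}

Regression problems in which the predictors outnumber the observations are common in genetics, economics and signal processing. Least squares then reproduces the data exactly, and some regularization is needed. The Lasso \cite{Tib96} is one of the most popular choices. Its accuracy depends on a penalty level, which has to be chosen from the data. Generalized cross-validation \cite{CW79,GHW79} is attractive for this purpose, because it needs neither refitting nor an estimate of the noise variance. Versions of it have been recommended for sparse regression from the beginning \cite{Tib96,FL01}.

For linear estimators the method is well understood. Its asymptotic optimality for ridge regression goes back to \cite{Li86}, and finite sample results for least squares submodels under Gaussian designs are given in \cite{Leeb08}. When the number $p$ of predictors is proportional to the sample size $n$, GCV estimates the prediction error of ridge regression consistently, uniformly over a range of penalties that includes the interpolating fit \cite{HMRT22,PWRT21}.

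The theory for the Lasso is less complete. In the proportional regime, consistency at a fixed penalty is established in \cite{BEM13,Bel23}, and \cite{Bel25} gives a one-sided bound that only requires a bounded risk. Uniform consistency is proved in \cite{MM21} for isotropic and in \cite{CMW23} for correlated Gaussian designs; see also \cite{ZJ26}. These uniform results concern a compact interval of suitably normalized penalties that does not contain zero. They therefore do not cover GCV minimized along the whole Lasso path, and a user has to supply a lower limit for the penalty whose proper scale depends on the unknown noise level.

The missing range matters. As the penalty tends to zero, both the numerator and the denominator of the criterion vanish, and it is not obvious which of them prevails. The importance of this region is stressed in \cite{Jan15}. Homrighausen and McDonald \cite{HM18} report that GCV usually returns the unregularized Lasso fit in their simulations with $p>n$, and they point out the lack of theory in this setting. We are not aware of a result that decides whether this is a small sample effect. In this paper we prove that it persists asymptotically, identify the selected fit, and show how little has to be changed to avoid it.

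\subsection{Generalized cross-validation (GCV)}

We observe $y=X\beta+\eps$. The $n\times p$ matrix $X$ has iid $N(0,\Sigma)$ rows, $\Sigma$ is positive definite, $\beta\in\R^p$ is deterministic, and $\eps\sim N(0,\sigma^2I_n)$ is independent of $X$, with $\sigma>0$. For $\lambda>0$ the Lasso estimator is
\[
 b(\lambda):=\argmin_{b\in\R^p}\ \tfrac12\|y-Xb\|^2+\lambda\|b\|_1,
\]
and we put $b(0):=\lim_{\lambda\downarrow0}b(\lambda)$. Almost surely $b(\lambda)$ is unique, has at most $\min(n,p)$ nonzero entries, and is a continuous piecewise linear function of $\lambda$ \cite{Tib13}. The finitely many $\lambda>0$ at which its support changes are called knots, and $\lambda_*$ denotes the smallest of them. If $p>n$, then $b(0)$ is the interpolator of minimal $\ell_1$-norm, also known as basis pursuit.

The number of nonzero coefficients serves as the degrees of freedom \cite{ZHT07}. With $k(\lambda):=n-\|b(\lambda)\|_0$, the criterion is
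\begin{equation}\label{eq:gcv}
 \GCV(\lambda):=\frac{n^{-1}\|y-Xb(\lambda)\|^2}{(1-\|b(\lambda)\|_0/n)^2}=\frac{n\|y-Xb(\lambda)\|^2}{k(\lambda)^2},
\end{equation}
with $\GCV(\lambda):=\infty$ if $k(\lambda)=0$. Its target is the prediction error for a new observation,
\[
 R(\lambda):=\sigma^2+(b(\lambda)-\beta)^\top\Sigma\,(b(\lambda)-\beta).
\]
The criterion is lower semicontinuous and eventually constant, so it has a smallest minimizer $\hat\lambda\in[0,\infty)$. We call a selection rule $\tilde\lambda$ \emph{asymptotically optimal} if $R(\tilde\lambda)/\min_{\lambda\ge0}R(\lambda)\to1$ in probability. In the present normalization, the uniform results of \cite{MM21,CMW23} apply to $\lambda\in[c\sqrt n,C\sqrt n]$.

\subsection{Summary}

We prove the following.
\begin{itemize}
\item If $p$ exceeds $n$ by a constant factor and grows at most polynomially, the design is well conditioned and the signal is bounded, then $\hat\lambda=\lambda_*$ with probability tending to 1. GCV then reports a prediction error close to 0, while the true error is close to that of basis pursuit.
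\item In the isotropic proportional model, $n\,\GCV(\hat\lambda)$ has an explicit limit distribution, and $\hat\lambda$ is never asymptotically optimal.
\item For every Gaussian design and every signal, $\GCV(\lambda)/R(\lambda)$ is close to 1, simultaneously for all $\lambda$ at which $k(\lambda)$ exceeds a logarithmic term. Restricting GCV to these penalties yields an oracle inequality.
\end{itemize}

Section \ref{sec:iso} treats the isotropic model, where the failure can be described most precisely. Section \ref{sec:corr} allows for correlated predictors and larger dimensions, and Section \ref{sec:restr} discusses the restricted rule. The proofs are collected in the appendix.

They rest on the exact distribution of the Lasso solution, which we obtain from the Kac--Rice formula \cite{AW09}. For a fixed design, this formula was applied to the largest knot in \cite{TLT16}, and the joint density of the solution and its subgradient was derived in \cite{Zhou14}. Here we also integrate over the design. The resulting density depends on $n$ in a simple way, and a comparison of different sample sizes shows that $k(\lambda)$ behaves like a Poisson variable.

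\section{The isotropic case}\label{sec:iso}

In this section $\sigma$ is fixed and we work under the following condition.
\begin{itemize}
\item[(I)] $\Sigma=I_p$, $p/n\to\gamma\in(1,\infty)$, $\|\beta\|$ is bounded, and the empirical distribution of $\sqrt n\beta_1,\dots,\sqrt n\beta_p$ converges weakly to the law of a random variable $\Theta$.
\end{itemize}

The mechanism is easy to describe informally. Basis pursuit has $n$ nonzero coefficients of typical size $n^{-1/2}$, so the smallest are of size $n^{-3/2}$. As $\lambda$ increases from 0, the coefficients move at speeds of order $n^{-1/2}$, about half of them towards zero. The first one thus vanishes at $\lambda_*\approx1/n$. At that point $k=1$ and the residual has norm of order $1/n$, so \eqref{eq:gcv} is of order $1/n$.

To state the result, let $\soft_\alpha(x):=\mathrm{sgn}(x)(|x|-\alpha)^+$, and let $Z$ be a standard normal variable with density $\varphi$, independent of $\Theta$. For $\alpha,\tau>0$ write $\theta=\Theta/\tau$ and define
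\begin{align*}
 D&:=\gamma P\{|\theta+Z|>\alpha\}, &
 V&:=\sigma^2/\tau^2+\gamma E(\soft_\alpha(\theta+Z)-\theta)^2,\\
 F&:=\gamma E[\varphi(\alpha-\theta)+\varphi(\alpha+\theta)], &
 U&:=\sigma^2/\tau^2+\gamma E[\theta^2;\,|\theta+Z|\le\alpha].
\end{align*}
The equations $V=D=1$ are the state evolution equations of \cite{BM12} at zero penalty. They are used in \cite{LW21} to describe the risk of basis pursuit.

\begin{theorem}\label{th:iso}
Under (I), the system $V=D=1$ has a unique solution $(\alpha_0,\tau_0)$. Let $F_0,U_0$ be the corresponding values of $F,U$.
\begin{enumerate}
\item[(i)] $P\{\hat\lambda=\lambda_*\}\to1$, and
\[
 n\,\GCV(\hat\lambda)\longrightarrow c_0\,\chi_3^2\,\mathcal E^2\quad\text{weakly},\qquad
 c_0:=\frac{2\pi\alpha_0^2\tau_0^2}{F_0^2}\Big(1+\frac{(F_0-\alpha_0)^2}{U_0}\Big),
\]
where $\chi_3^2$ is chi-squared with 3 degrees of freedom and $\mathcal E$ is an independent standard exponential variable.
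\item[(ii)] $R(\hat\lambda)\to\tau_0^2$ in probability, whereas $P\{\min_\lambda R(\lambda)\le\tau_0^2-c\}\to1$ for some $c>0$.
\item[(iii)] For every $x>0$, $k(x/\sqrt n)$ converges weakly to a Poisson variable with mean $x/(\alpha_0\tau_0)$.
\end{enumerate}
\end{theorem}

Take, for example, $\beta=0$ and $\gamma=2$. Then $\alpha_0$ is the upper quartile of the standard normal distribution, $\tau_0^2\approx2.49\sigma^2$ and $c_0\approx8.29\sigma^2$. The selected fit has about two and a half times the prediction error of the best fit on the path, although GCV reports an error that tends to 0.

\begin{remark}
Part (iii) shows that the difficulty is not confined to a single knot. If a grid of penalties contains $x/\sqrt n$, then at this point the denominator of \eqref{eq:gcv} remains random in the limit. With positive limiting probability the criterion there falls below $\sigma^2$, and hence below every value of $R$.
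\end{remark}

\section{Correlated predictors and larger dimensions}\label{sec:corr}

The selection of the smallest knot depends neither on isotropy nor on proportional growth. We keep $\sigma$ fixed and assume only the following.
\begin{itemize}
\item[(C)] For some constant $K>1$ we have $(1+1/K)n\le p\le n^K$ and $\|\beta\|\le K$, and the eigenvalues of $\Sigma$ lie in $[1/K,K]$.
\end{itemize}
No sparsity is required, and (I) implies (C) for large $n$.

Two things have to be shown. The first is that $\lambda_*$ is still of order at most $n^{-1+o(1)}$. The second is that no other point of the path does better. Such a point would need $k\ge2$ at a penalty that is not much larger than $\lambda_*$, and this turns out to be unlikely.

\begin{theorem}\label{th:corr}
Under (C), $P\{\hat\lambda=\lambda_*,\ \|b(\hat\lambda)\|_0=n-1\}\to1$. Moreover, for every $a<1$,
\[
 n^a\,\GCV(\hat\lambda)\to0\qquad\text{and}\qquad R(\hat\lambda)-R(0)\to0
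\]
in probability. If $\|\beta\|_0\le n$, then for some $c>0$
\begin{equation}\label{eq:excess}
 P\big\{R(\hat\lambda)-\sigma^2\ge c/\log(\e p/n)\big\}\to1 .
\end{equation}
\end{theorem}

If $\|\beta\|_0\log p=o(n)$, a suitable penalty gives $R(\lambda)-\sigma^2=O_P((1\vee\|\beta\|_0)\log p/n)$; see \cite{BRT09,RWY10}. By \eqref{eq:excess}, GCV loses this rate almost entirely. For $p=O(n)$ it does not even estimate a sparse $\beta$ consistently.

\section{Restricted generalized cross-validation}\label{sec:restr}

We now drop all assumptions on $n,p,\Sigma$ and $\beta$. Put
\[
 M(\lambda):=\frac{\sqrt n\,\|y-Xb(\lambda)\|}{\sqrt{R(\lambda)}},\qquad\text{so that}\qquad
 \frac{\GCV(\lambda)}{R(\lambda)}=\Big(\frac{M(\lambda)}{k(\lambda)}\Big)^2 .
\]
At a fixed penalty, $k$ is as close to $M$ as a Poisson variable is to its mean (Lemma \ref{lem:poisson}). The next theorem says that passing to the entire path costs only a logarithm. Let $\kappa$ be the sum of the condition number of $\Sigma$ and the signal-to-noise ratio $\beta^\top\Sigma\beta/\sigma^2$. For $\eta\in(0,1)$ put
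\[
 L:=\log(2np\kappa/\eta).
\]

\begin{theorem}\label{th:unif}
There is an absolute constant $C$ such that, with probability at least $1-\eta$,
\[
 |M(\lambda)-k(\lambda)|\le C\big(\sqrt{k(\lambda)L}+L\big)\qquad\text{for all }\lambda\ge0 .
\]
\end{theorem}

For $1\le m\le n$, let $\hat\lambda_m$ be the smallest minimizer of $\GCV$ on $\{\lambda:k(\lambda)\ge m\}$. This restriction is observable, and it does not involve the scale of the data.

\begin{corollary}\label{cor:oracle}
There is an absolute constant $C$ such that, if $CL\le m\le n$, then with probability at least $1-\eta$
\[
 R(\hat\lambda_m)\le\big(1+C\sqrt{L/m}\big)\min_{\lambda:\,k(\lambda)\ge m}R(\lambda).
\]
In particular, ordinary GCV is asymptotically optimal if $p<n$ and $(n-p)/\log(n\kappa)\to\infty$.
\end{corollary}

For $p>n$ one has to check that nothing is lost by discarding the end of the path.

\begin{corollary}\label{cor:opt}
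\begin{enumerate}
\item[(i)] Assume (C). If $m/\log n\to\infty$ and $m\le n^a$ for some $a<1$, then $\hat\lambda_m$ is asymptotically optimal.
\item[(ii)] Assume (I). For no fixed $m$ is $\hat\lambda_m$ asymptotically optimal.
\end{enumerate}
\end{corollary}

Thus $m=\lceil\log^2n\rceil$ works throughout the range covered by (C), without knowledge of $\sigma$, $\Sigma$ or $\beta$.

\begin{remark}
We do not know whether $m$ must grow faster than $\log n$; Corollary \ref{cor:opt} only shows that it has to tend to infinity. Note also that optimality refers to the prediction error including the noise variance. We make no claim about ratios of excess errors that tend to 0.
\end{remark}

\section{Conclusions}

For Gaussian designs, the accuracy of GCV for the Lasso is governed by the number $k$ of unused degrees of freedom. If $n-p$ is large compared with a logarithmic term, then $k$ is large along the whole path and the method is asymptotically optimal. If $p$ exceeds $n$ by a constant factor, the path reaches $k=1$ at a penalty so small that the criterion nearly vanishes, and GCV selects that point. This has no counterpart in ridge regression, whose degrees of freedom vary smoothly with the penalty. The remedy is to stop the search slightly more than $\log n$ variables before saturation.

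Two cases remain open. For nearly square designs, Theorem \ref{th:unif} applies but does not identify the global minimizer. For non-Gaussian designs the exact density that we use is not available.

\appendix
\section{Proofs}

After three lemmas we prove Theorems \ref{th:unif}, \ref{th:corr} and \ref{th:iso}, in this order, since each proof uses the preceding one. Constants $c,C>0$ may change from line to line. They are absolute in the proofs of Theorem \ref{th:unif} and Corollary \ref{cor:oracle}, and otherwise depend on the constants in (C) or (I). We write $X_j$ for the columns of $X$, and $\chi_j$ for the square root of a chi-squared variable with $j$ degrees of freedom.

\subsection{The distribution of the Lasso}

Suppressing $\lambda>0$ in the notation, let $A$ be the support of $b$ and put
\[
 d=|A|=n-k,\quad h=\beta-b,\quad v=(y-Xb)/\lambda,\quad \omega=\|v\|,\quad s=X^\top v,\quad \delta=(X_A^\top X_A)^{-1}s_A .
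\]
The solution is characterized by $s_j=\mathrm{sgn}(b_j)$ for $j\in A$ and $|s_j|\le1$ for $j\notin A$. Between two knots, with $X_A^+$ denoting the pseudoinverse,
\begin{equation}\label{eq:piece}
 b_A=X_A^+y-\lambda\delta,\qquad \|y-Xb\|^2=\|y-X_AX_A^+y\|^2+\lambda^2s_A^\top\delta .
\end{equation}
In particular, the norm of the residual increases strictly in $\lambda$ until $b=0$.

Let $A^+=\{j:|s_j|=1\}$. Almost surely the columns of $X$ are in general position, so $|A^+|\le n$ and the columns in $A^+$ are linearly independent. Given $X$, $A$, $A^+$ and the signs on $A^+$, the vector $v$ lies in an affine space of dimension $n-|A^+|$. Hence $y=X_Ab_A+\lambda v$ lies in an affine space of dimension at most $n-|A^+\setminus A|$ if $\lambda$ is fixed, and at most $n+1-|A^+\setminus A|$ if $\lambda$ varies. So $A^+=A$ a.s.\ at a fixed $\lambda$, and a.s.\ $|A^+\setminus A|\le1$ for all $\lambda>0$. It follows that exactly one index $j$ changes its status at each knot. On one side of the knot the support is that of the knot itself. On the other side it also contains $j$, and there $b_j$ is an affine function with nonzero slope that vanishes at the knot.

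If $p>n$, then $b(0)$ a.s.\ has $n$ nonzero entries. Thus $A,v,s,\delta$ are constant on $(0,\lambda_*)$, and we use these values at $\lambda=0$. They form, together with $b(0)$, the unique solution of $Xb=y$ and the above conditions on $s=X^\top v$. Furthermore
\begin{equation}\label{eq:lastknot}
 \lambda_*=\min_{j\in A}\frac{|b_j(0)|}{(s_j\delta_j)^+},\qquad k(\lambda_*)=1,\qquad \GCV(\lambda_*)=n\lambda_*^2\,\omega(0)^2 .
\end{equation}

Let $\Xi=(A,s,b,\omega)$. As reference measure we use counting measure for $(A,s_A)$ and Lebesgue measure for $(b_A,s_{A^c},\omega)$. Both $R=\sigma^2+h^\top\Sigma h$ and $M=\sqrt n\lambda\omega/\sqrt R$ are functions of $\Xi$, and so are
\[
 S:=\Sigma_{AA}-\frac{(\Sigma h)_A(\Sigma h)_A^\top}{R},\qquad
 \mu^2:=\frac{s_A^\top S^{-1}s_A}{\omega^2},\qquad \nu:=\frac{S^{-1/2}s_A}{\omega\mu}.
\]
For $d=0$ we put $\det S=1$ and $\mu=0$. The vector $\nu$ has unit length, and the Cauchy--Schwarz inequality gives
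\begin{equation}\label{eq:S}
 (\sigma^2/R)\,\Sigma_{AA}\preceq S\preceq\Sigma_{AA}.
\end{equation}
Let $\varsigma_n$ be the area of the unit sphere in $\R^n$, and $\varphi_Q$ the centered normal density with covariance $Q$.

\begin{lemma}\label{lem:density}
Let $\lambda>0$, or let $\lambda=0$ and $p>n$. On the set where $d\le n$, $s_jb_j>0$ for $j\in A$ and $|s_j|<1$ for $j\notin A$, the variable $\Xi$ has density
\begin{equation}\label{eq:density}
 f_n=\frac{\varsigma_n\omega^{n-1}}{(2\pi R)^{(n-1)/2}}\;\varphi_{\omega^2\Sigma}(s)\;\varphi_{\sigma^2}\Big(\lambda\omega-\frac{s^\top h}{\omega}\Big)\;\lambda^k\,\frac{(n-1)!}{k!}\,(k+\mu^2)\det S,
\end{equation}
where $0^0=1$. Given $\Xi$ with $d\ge1$, the vector $\delta$ is distributed as
\begin{equation}\label{eq:delta}
 \frac{\omega\mu}{\mu^2+Y}\,S^{-1/2}\Big(\nu+\frac{(I-\nu\nu^\top)\zeta}{\chi_{k+3}}\Big).
\end{equation}
Here $\zeta\sim N(0,I_d)$, $\chi_{k+3}$ and $Y$ are independent, and $Y$ has the law of $\chi_k^2$ reweighted by $(\mu^2+Y)/(\mu^2+k)$, with $Y=0$ if $k=0$. In particular,
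\begin{equation}\label{eq:speed}
 E[\delta\delta^\top\mid\Xi]\preceq\frac{\omega^2}{k+\mu^2}\,S^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We use the weighted Kac--Rice formula \cite[Theorems 6.2 and 6.4]{AW09}. Let $\Phi$ be a $C^1$ Gaussian field from an open subset of $\R^q$ to $\R^q$ whose values have densities $p_{\Phi(x)}$ and which a.s.\ has no degenerate zero. Then
\[
 E\sum_{x:\,\Phi(x)=0}G(x)=\int E\big[|\det\Phi'(x)|\,G(x)\mid\Phi(x)=0\big]\,p_{\Phi(x)}(0)\,dx ,
\]
where $G(x)$ is a function of $x$ and of the underlying Gaussian vector. Both sides are measures applied to $G$, so the formula extends from bounded continuous $G$ to nonnegative Borel $G$.

Fix $A$ and $s_A$, and consider
\[
 \Phi(b_A,v)=(y-X_Ab_A-\lambda v,\ X_A^\top v-s_A),\qquad v\ne0,\quad s_jb_j>0\ \ (j\in A).
\]
This map is affine, with $|\det\Phi'|=\lambda^k\det(X_A^\top X_A)$. It has a zero with $|X_j^\top v|<1$ for all $j\notin A$ exactly when the Lasso has the signed support $(A,s_A)$, up to a null set. Hence the density of $(b_A,v,s_{A^c})$ is the density of $(Xh+\eps,X^\top v)$ at $(\lambda v,s)$, multiplied by the conditional mean of $|\det\Phi'|$. The conditional law of $\delta$ is obtained by reweighting with $|\det\Phi'|$.

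By rotation invariance we may take $v=(\omega,0,\dots,0)^\top$; polar coordinates then contribute $\varsigma_n\omega^{n-1}$. The conditions say that the first row of $X$ is $s^\top/\omega$, that $\eps_1=\lambda\omega-s^\top h/\omega$, and that $(Xh+\eps)_i=0$ for $i\ge2$. This accounts for the two normal densities and the power of $2\pi R$ in \eqref{eq:density}. Conditionally, rows $2,\dots,n$ of $X_A$ are iid $N(0,S)$. Thus
\[
 X_A^\top X_A=S^{1/2}(\mu^2\nu\nu^\top+B^\top B)S^{1/2},
\]
where $B$ is an $(n-1)\times d$ standard normal matrix.

The case $d=0$ is now clear. For $d\ge1$, use an orthonormal basis with first vector $\nu$, and split $B=(B_1,B_2)$ after its first column. Let $\Gamma=B_2^\top B_2$, let $w=\Gamma^{-1}B_2^\top B_1$, and let $Y=\|B_1-B_2w\|^2$. Then $\Gamma$ is Wishart of dimension $d-1$ with $n-1$ degrees of freedom, $w\sim N(0,\Gamma^{-1})$ given $\Gamma$, and $Y\sim\chi_k^2$ is independent of both. By Schur complements,
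\[
 \det(X_A^\top X_A)=\det S\,\det\Gamma\,(\mu^2+Y),\qquad S^{1/2}\delta=\frac{\omega\mu}{\mu^2+Y}\binom{1}{-w}.
\]
Since $E\det\Gamma=(n-1)!/k!$, we obtain \eqref{eq:density}. Reweighting by $\det\Gamma$ raises the degrees of freedom of $\Gamma$ to $n+1$, so $w$ becomes a standard normal vector divided by an independent $\chi_{k+3}$. This proves \eqref{eq:delta}. Finally, $E\chi_{k+3}^{-2}=1/(k+1)\le1$, and under the reweighted law $E(\mu^2+Y)^{-2}\le\mu^{-2}(\mu^2+k)^{-1}$. This gives \eqref{eq:speed}.
\end{proof}

For $\lambda>0$ we compare sample sizes, keeping $p,\Sigma,\beta,\sigma,\lambda$ and the point $\Xi$ fixed. Let $a_n=E\chi_n$. Then $a_na_{n+1}=n$ and $a_n\le\sqrt n$, so $\sqrt n\le a_{n+1}\le\sqrt{n+1}$. As $\varsigma_{n+1}/\varsigma_n=\sqrt{2\pi}/a_n$, formula \eqref{eq:density} yields, with $k=n-d\ge0$,
\begin{equation}\label{eq:ratio}
 \frac{f_{n+1}}{f_n}=\frac{\lambda\omega}{\sqrt R}\cdot\frac{a_{n+1}}{k+1}\cdot\frac{k+1+\mu^2}{k+\mu^2}.
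\end{equation}

\begin{lemma}\label{lem:poisson}
For all $\lambda>0$, $t\ge1$, $x>0$ and, in the second inequality, $n\ge2$,
\[
 P\{|M-k|>3\sqrt{kt}+6t\}\le2(n+1)\e^{-t},\qquad P\{k\ge1,\ \mu^2\ge1,\ M\le x\}\le2x .
\]
\end{lemma}

\begin{proof}
Iterating \eqref{eq:ratio} gives, for integers $j\ge1$,
\[
 \frac{f_{n+j}}{f_n}\ge\Big(\frac M{k+j}\Big)^j,\qquad\text{and}\qquad \frac{f_{n-j}}{f_n}\ge\Big(\frac{k-j}M\Big)^j\quad\text{if }j<k .
\]
Each ratio has mean at most 1 under $f_n$. Fix one of the $n+1$ values of $k$ and take $j=\lceil\sqrt{kt}+t\rceil$. By Markov's inequality, outside an event of probability $2\e^{-t}$ this value can only occur together with
\[
 (k-j)\e^{-t/j}\le M\le(k+j)\e^{t/j};
\]
the lower bound is trivial if $j\ge k$. Since $t\le j$ and $kt/j\le\sqrt{kt}$, these bounds imply $k-2j\le M\le k+3j$. As $j\le\sqrt{kt}+2t$, the first claim follows. On the event in the second claim, $f_{n-1}/f_n\ge1/(2M)\ge1/(2x)$, and Markov's inequality applies again.
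\end{proof}

The next lemma transfers estimates from fixed penalties to knots. Suppose that the index $j$ changes its status at the knot $\lambda$. If $y$ is replaced by $y+us_jX_j$ with $u>0$, then the solution at $\lambda$ changes only in that $b_j$ becomes $us_j$. The vector $v$ stays the same, and $k$ decreases by 1.

\begin{lemma}\label{lem:knots}
Let $\cH,\cH'$ be Borel sets of triples $(X,y,\lambda)$, and let $u_0>0$. Suppose that whenever $(X,y,\lambda)\in\cH$, $\lambda$ is a knot with changing index $j$, and $0<u<u_0$, we have
\[
 (X,y+us_jX_j,\lambda)\in\cH'\qquad\text{and}\qquad\|\eps+us_jX_j\|^2\le\|\eps\|^2+2\sigma^2 .
\]
Then the expected number of knots $\lambda$ with $(X,y,\lambda)\in\cH$ is at most
\[
 \frac{\e}{u_0}\int_0^\infty E\big[\|\delta(\lambda)\|_1;\ (X,y,\lambda)\in\cH'\big]\,d\lambda .
\]
\end{lemma}

\begin{proof}
Fix $X$, the larger of the two signed supports $(A,s_A)$ at the knot, and the index $j\in A$. By \eqref{eq:piece}, such a knot can only lie at $\lambda(y)=(X_A^+y)_j/\delta_j$. The linear map $(y,u)\mapsto(y',\lambda)=(y+us_jX_j,\lambda(y))$ has determinant $\pm1/\delta_j$. If $\lambda(y)$ is a knot of this type in $\cH$ and $0<u<u_0$, then $(X,y',\lambda)\in\cH'$ and the solution for $(y',\lambda)$ has signed support $(A,s_A)$. Moreover, the conditional density of the response at $y$ is at most $\e$ times that at $y'$. By a change of variables, $u_0$ times the conditional probability of such a knot is at most
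\[
 \e\,|\delta_j|\int_0^\infty P\{b(\lambda)\text{ has signed support }(A,s_A),\ (X,y,\lambda)\in\cH'\mid X\}\,d\lambda .
\]
Sum over $j$ and $(A,s_A)$, and take expectations.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem \ref{th:unif}]
Rescaling $X$ or $y$ only reparametrizes the functions $M$ and $k$. We may thus assume that $\sigma=1$ and that the smallest eigenvalue of $\Sigma$ is 1. Then $\|\Sigma\|\le\kappa$ and $\|\beta\|^2\le\kappa$.

Put $N=\e^L$, and let $\sigma_{\min}$ be the $\min(n,p)$th singular value of $X$. Let $\cG(x)$ be the event that $\|X\|$, $\|\eps\|$ and $1/\sigma_{\min}$ are all at most $x$. For a standard normal $q\times q$ matrix, the smallest singular value is at least $q^{-1/2}$ times the minimal distance of a column from the span of the others. It is therefore below $x$ with probability at most $q^{3/2}x$. Together with Markov's inequality, this shows that $P(\cG(N_1))\ge1-\eta/2$ for some $N_1=N^C$.

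Since $X^+y$ minimizes the residual norm, $\|b\|_1\le\|X^+y\|_1$ for all $\lambda$. So on $\cG(2N_1)$ we have $R\le N^C$ and $\|y-Xb\|\le\|y\|\le N^C$ for all $\lambda$, and $b=0$ for $\lambda>N^C$. If $p\le n$, then $\|\delta\|_1\le N^C$ on this event. If $p>n$, then $\omega\le\sqrt p/\sigma_{\min}\le N^C$, and \eqref{eq:S} and \eqref{eq:speed} give $E[\|\delta\|_1\mid\Xi]\le N^C$ on $\{\omega\vee R\le N^C\}$. For $t\ge1$ let
\[
 \Delta:=|M-k|-3\sqrt{kt}-6t .
\]
This is a function of $\Xi$, so in both cases Lemma \ref{lem:poisson} yields
\begin{equation}\label{eq:badlength}
 \int_0^\infty E\big[\|\delta\|_1;\ \Delta>0,\ \cG(2N_1)\big]\,d\lambda\le N^C\e^{-t}.
\end{equation}

Call a knot bad if the one-sided limit of $\Delta$ from the side with the larger support exceeds 1. As a function of $b$, $\sqrt R$ is at least 1 and has Lipschitz constant $\sqrt\kappa$. Hence, on $\cG(N_1)$, a shift as in Lemma \ref{lem:knots} with $u<u_0=N^{-C}$ changes $M$ by less than 1, changes $\|\eps\|^2$ by at most 2, and leads into $\cG(2N_1)$. By that lemma and \eqref{eq:badlength}, the expected number of bad knots on $\cG(N_1)$ is at most $N^C\e^{-t}$. Between knots we have $|dM/d\lambda|\le N^C\|\delta\|_1$ on $\cG(N_1)$. So \eqref{eq:badlength} gives the same bound for the mean of $\int|dM/d\lambda|\,1_{\{\Delta>0\}}\,d\lambda$ on this event.

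Choose $t=CL$ with $C$ large. With probability at least $1-\eta$ there is no bad knot and the last integral is at most 1. Changing $k$ by 1 changes $\Delta$ by at most $1+3\sqrt t$. Hence at each knot, $\Delta$ and both its one-sided limits are at most $2+3\sqrt t$. Every linear piece of the path ends in a knot, and on it $\Delta^+$ has total variation at most 1. Therefore $\Delta\le3+3\sqrt t$ for all $\lambda>0$. Since $M$ and $k$ are a.s.\ right-continuous at 0, the assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:oracle}]
By Theorem \ref{th:unif}, $|\GCV/R-1|\le C\sqrt{L/m}$ uniformly on $\{k\ge m\}$, which implies the inequality. If $p<n$, take $m=n-p$ and $\eta=1/n$; the restriction $k\ge m$ is then void.
\end{proof}

\subsection{Selection of the smallest knot}

\begin{proof}[Proof of Theorem \ref{th:corr}]
Let $\Lambda=\log(\e p/n)$. We write $x\lesssim x'$ if $x\le\exp(C\sqrt\Lambda)\,x'$. This factor absorbs constants and powers of $\Lambda$. It is $n^{o(1)}$ under (C), and it is bounded under (I).

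\emph{Step 1: preliminary bounds.} The extreme singular values of a standard normal $q\times q'$ matrix with $q\ge q'$ lie in $[\sqrt q-\sqrt{q'}-x,\sqrt q+\sqrt{q'}+x]$ with probability at least $1-2\e^{-x^2/2}$ \cite[Theorem II.13]{DS01}. By this fact, normal tail bounds and union bounds, the event $\cG$ on which the following statements hold has probability tending to 1:
\begin{itemize}
\item $\sigma\sqrt n/2\le\|\eps\|\le C\sqrt n$, $\|y\|\le C\sqrt n$ and $\|X^\top\eps\|_\infty\le\sqrt n\log n$;
\item the matrix $X'$ of the first $\lceil(1+1/K)n\rceil$ columns has $n$th singular value at least $c\sqrt n$;
\item $\|X_J\|\le C\sqrt{n\Lambda}$ whenever $|J|\le2n$;
\item $c\sqrt n\|z\|\le\|Xz\|\le C\sqrt n\|z\|$ whenever $\|z\|_0\le q:=\lfloor cn/\Lambda\rfloor$.
\end{itemize}
On $\cG$ we have, for all $\lambda\ge0$,
\begin{equation}\label{eq:apriori}
 \|b\|_1\le C\sqrt n,\qquad\omega\le C,\qquad R\le C\Lambda,\qquad\text{and}\quad\omega^2\ge c/\Lambda\ \text{ if }k\le n/2 .
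\end{equation}
The first bound follows by comparison with the interpolator $X'^+y$, the second from $\|X'^\top v\|_\infty\le1$, and the last from $d=\|X_A^\top v\|^2$. For the third, split $b$ into blocks $b^{(0)},b^{(1)},\dots$ of $q$ entries each, in decreasing order of modulus. Then $\sum_{i\ge1}\|b^{(i)}\|\le\|b\|_1/\sqrt q\le C\sqrt\Lambda$, and
\[
 c\sqrt n\,\|b^{(0)}\|\le\|Xb\|+C\sqrt n\sum_{i\ge1}\|b^{(i)}\|\le2\|y\|+C\sqrt{n\Lambda}.
\]

For fixed $\lambda$, let $\cG'$ be the event that the bounds on $\omega$ and $R$ in \eqref{eq:apriori} hold with $C$ doubled. It is determined by $\Xi$. On $\cG'$, \eqref{eq:S} gives $\mu^2\ge cd$ and $\|S^{-1}\|\le C\Lambda$. Thus $E[\delta\delta^\top\mid\Xi]\preceq C(\Lambda/n)I$ by \eqref{eq:speed}. Since $dR/d\lambda=2(\Sigma h)_A^\top\delta$, we get
\begin{equation}\label{eq:speeds}
 E[\|\delta\|_1\mid\Xi]\lesssim\sqrt n,\qquad E[|dR/d\lambda|\mid\Xi]\lesssim n^{-1/2}\qquad\text{on }\cG'.
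\end{equation}
Integration over $\lambda$ shows that, for every $x>0$,
\begin{equation}\label{eq:Rflat}
 E\Big[\sup_{\lambda\le x}|R(\lambda)-R(0)|;\ \cG\Big]\lesssim x/\sqrt n .
\end{equation}

\emph{Step 2: the smallest knot is small.} Fix $\rho\in(0,1/2)$. We show that $\lambda_*\le n^{-1+2\rho}$ with probability tending to 1. All quantities in this step refer to $\lambda=0$. By \eqref{eq:delta} we may write
\begin{equation}\label{eq:delta0}
 \delta=\frac{\omega}{\mu\chi_3}\Big(S^{-1/2}\zeta+(\chi_3-\nu^\top\zeta)S^{-1/2}\nu\Big),
\end{equation}
and $\omega/\mu\gtrsim n^{-1/2}$ on $\cG$ by \eqref{eq:S} and \eqref{eq:apriori}. Given $\Xi$, each coordinate of $S^{-1/2}\zeta$ is centered normal with variance at least $1/K$. Let $\psi(x)=\min\{(x-2)^+,1\}$. The sum $\sum_{j\in A}\psi(s_j(S^{-1/2}\zeta)_j)$ has conditional mean at least $3c_1n$ for a constant $c_1>0$. By the Gaussian Poincar\'e inequality its conditional variance is at most $n\|S^{-1}\|$, which is $o(n^2)$ on $\cG'$. The second vector in the bracket in \eqref{eq:delta0} has squared norm $O_P(\Lambda)$, so only $O_P(\Lambda)$ of its coordinates exceed 1 in modulus. Consequently, with probability tending to 1, the set
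\[
 J:=\{j\in A:\ s_j\delta_j\ge n^{-1/2-\rho}\}
\]
has at least $2c_1n$ elements. Call $j\in J$ movable if $|b_j|\le C_1/\sqrt n$ and $|X_j^\top\eps|\le C_1\sqrt{n\Lambda}$. On $\cG$ we have $\|b\|_1\le C\sqrt n$ and $\|X_A^\top\eps\|^2\le Cn^2\Lambda$. So for a large constant $C_1$, at most $c_1n$ elements of $J$ are not movable.

Now condition on $X$, with $\max_j\|X_j\|\le C\sqrt n$, and on $(A,s_A)$. This determines $J$. The vector $b_A=X_A^{-1}y$ then has density proportional to $\exp(-\|X_Ab_A-X\beta\|^2/(2\sigma^2))$ on the orthant with signs $s_A$. Let $u=n^{-3/2+\rho}$. Let $B_0$ be the event that at least $c_1n$ indices are movable and $|b_i|>u$ for all $i\in J$. For $j\in J$, let $B_j$ be the event that $j$ is the only index in $J$ with $|b_j|\le u$.

Start from a point of $B_0$ at which $j$ is movable, and replace $|b_j|$ by any value in $(0,u)$. The new point lies in $B_j$, and $\|\eps\|^2$ changes by at most $C\sqrt\Lambda$. Integrating first over $b_j$ and then over the other coordinates gives, for the conditional probabilities,
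\[
 P(B_0\cap\{j\text{ is movable}\})\lesssim\frac{n^{-1/2}}{u}\,P(B_j).
\]
The events $B_j$ are disjoint, so summing over $j\in J$ yields $c_1nP(B_0)\lesssim n^{-1/2}/u$. That is, $P(B_0)\lesssim n^{-\rho}$. With probability tending to 1, therefore, $|b_j|\le u$ for some $j\in J$, and then $\lambda_*\le n^{-1+2\rho}$ by \eqref{eq:lastknot}.

\emph{Step 3: no early point with $k\ge2$.} Let $\lambda'=n^{-0.9}$. If $k(\lambda)\ge2$ for some $\lambda\le\lambda'$, then there is a knot in $(0,\lambda']$ with $k=2$. Apply Lemma \ref{lem:knots} with
\[
 \cH=\cG\cap\{\lambda\le\lambda',\ k=2\},\qquad\cH'=\cG'\cap\{\lambda\le\lambda',\ k=1\},\qquad u_0=\frac c{\sqrt n\log n}.
\]
Its assumptions hold by the bounds on $\|X^\top\eps\|_\infty$ and $\|X_j\|$. On $\cH'$ we have $\mu^2\ge1$ and $M\le C\sqrt n\lambda'$. By Lemma \ref{lem:poisson}, $\cH'$ thus has probability at most $C\sqrt n\lambda'$ at each $\lambda$. In view of \eqref{eq:speeds}, the expected number of such knots on $\cG$ is
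\[
 \lesssim\sqrt n\log n\cdot\lambda'\cdot\sqrt n\cdot\sqrt n\lambda'=n^{-0.3}\log n ,
\]
which tends to 0.

\emph{Step 4: conclusion.} The following statements hold together with probability tending to 1. By Step 2, $\lambda_*\le n^{-0.95}$, and so $\GCV(\lambda_*)\le Cn^{-0.9}$. By Theorem \ref{th:unif} with $\eta=1/n$,
\begin{equation}\label{eq:lower}
 \GCV(\lambda)\ge\sigma^2/2\qquad\text{whenever }k(\lambda)\ge C\log n .
\end{equation}
If $k(\lambda)<C\log n$ and $\lambda>\lambda'$, then $\GCV(\lambda)=n\lambda^2\omega^2/k^2\ge n^{-0.8-o(1)}$ by \eqref{eq:apriori}. If $\lambda<\lambda_*$, the criterion is infinite. If $\lambda_*<\lambda\le\lambda'$, then $k\le1$ by Step 3, and the residual is strictly larger than at $\lambda_*$. Hence $\lambda_*$ is the unique minimizer.

The two convergence statements follow from Step 2, \eqref{eq:lastknot} and \eqref{eq:Rflat}. Finally, let $\|\beta\|_0\le n$. At $\hat\lambda$ we then have $\|h\|_0\le2n$ and, on $\cG$,
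\[
 C\sqrt{n\Lambda}\,\|h\|\ge\|Xh\|\ge\|\eps\|-\hat\lambda\omega\ge\sigma\sqrt n/3 .
\]
This proves \eqref{eq:excess}.
\end{proof}

\subsection{The isotropic case}

\begin{proof}[Proof of Theorem \ref{th:iso}]
Steps 1 and 2 recover the state evolution of \cite{BM12} in a form that includes vanishing penalties. The monotonicity argument in Step 1 is of the kind used in \cite{MMB18}.

\emph{Step 1: the equations.} Put $H=\gamma E[\theta(\varphi(\alpha-\theta)-\varphi(\alpha+\theta))]\ge0$. Direct integration and differentiation give
\[
 V=(1+\alpha^2)D-\alpha F-H+U,
\]
\[
 \partial_\alpha V=2(\alpha D-F),\qquad\tau\partial_\tau V=-2U,\qquad\partial_\alpha D=-F,\qquad\tau\partial_\tau D=-H .
\]
Moreover,
\[
 U-H=\sigma^2/\tau^2+\gamma E[\theta(\theta+Z);\,|\theta+Z|\le\alpha]>0,
\]
because, given $\theta$, the mean of $(\theta+Z)1_{\{|\theta+Z|\le\alpha\}}$ has the sign of $\theta$.

As $\tau$ increases, $V$ decreases strictly from $\infty$ to $\gamma E\,\soft_\alpha(Z)^2$, and this limit decreases in $\alpha$. So $V=1$ defines a $C^1$ curve $\tau(\alpha)$ over an interval of values of $\alpha$. Along it,
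\[
 \frac{\tau'(\alpha)}{\tau(\alpha)}=\frac{\alpha D-F}U,\qquad\frac{dD}{d\alpha}=-\frac{F(U-H)+\alpha DH}U<0 .
\]
Hence $V=D=1$ has at most one solution. At a solution, $\alpha(F-\alpha)=U-H>0$, and therefore $\tau'(\alpha)<0$.

\emph{Step 2: comparison with soft thresholding.} Let $\lambda=\lambda_n\ge0$ satisfy $\lambda/\sqrt n\to\ell\in[0,1]$. With an independent variable $\chi_{n-1}$, define
\[
 \alpha=\frac1\omega,\qquad\vartheta=\frac{\sqrt R}{\chi_{n-1}},\qquad\tau=\sqrt n\,\vartheta,\qquad
 g=\alpha s-\frac h\vartheta,\qquad g_0=\frac{\lambda\omega-\alpha s^\top h}\sigma-\frac\sigma\vartheta .
\]
With probability tending to 1, $R\le C$ and $(\alpha,\tau)\in[c,C]^2$, where the constants do not depend on $\ell$. This follows from \eqref{eq:apriori}, except for the lower bound on $\omega$ when $k>n/2$. In that case Lemma \ref{lem:poisson} gives $M\ge n/4$ with probability tending to 1, and so $\omega\ge\sigma/5$.

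For fixed $(\omega,\vartheta)$, the map $(b,s)\mapsto g$ is injective and has Jacobian $\vartheta^{-d}\alpha^{p-d}$. Its inverse is given by $b_j=\vartheta\,\soft_\alpha(\theta_j+g_j)$, where $\theta_j=\sqrt n\beta_j/\tau$. Expanding the squares shows that
\[
 \|g\|^2+g_0^2=\alpha^2\|s\|^2+\frac{(\lambda\omega-\alpha s^\top h)^2}{\sigma^2}+\frac R{\vartheta^2}-\frac{2\lambda\omega}\vartheta .
\]
Given $\Xi$, the density of $\vartheta$ is $R^{(n-1)/2}\vartheta^{-n}\e^{-R/(2\vartheta^2)}\big/\big(2^{(n-3)/2}\Gamma(\tfrac{n-1}2)\big)$. Multiply it by \eqref{eq:density} and use the duplication formula for the gamma function. We find that $(g,\omega,\vartheta)$ has density
\[
 \frac{2(n-1)}{\sigma\omega}\,(k+\mu^2)\det S\;\varphi(g_0)\,\varphi_{I_p}(g)\;\frac{(\lambda\omega/\vartheta)^k}{k!}\,\e^{-\lambda\omega/\vartheta}\qquad\text{on }\{k\ge0\}.
\]
On the region just described, this is at most $Cn^2\varphi(g_0)\varphi_{I_p}(g)$. It follows that $|g_0|\le\log n$ with probability tending to 1. It also follows that an event has probability $o(1)$ if its probability under $g\sim N(0,I_p)$ is $O(n^{-3})$, uniformly for $(\alpha,\tau)\in[c,C]^2$.

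We apply this to $\|g\|_\infty$ and to the four sums below. Their $j$th terms depend only on $(\theta_j,g_j,\alpha)$ and are bounded by $(1+\alpha+|g_j|)^2$. Under the normal law, the means of these terms are bounded continuous functions of $(\theta_j,\alpha)$. Bernstein's inequality and (I) therefore give $P\{\|g\|_\infty\le\log n\}\to1$ and, up to terms $o_P(1)$,
\begin{equation}\label{eq:lln}
 \frac dn=D,\qquad\frac{\|h\|^2}{n\vartheta^2}=V-\frac{\sigma^2}{\tau^2},\qquad\frac{\|h_{A^c}\|^2}{n\vartheta^2}=U-\frac{\sigma^2}{\tau^2},\qquad\frac{s_A^\top g_A}n=F ,
\end{equation}
with the right hand sides evaluated at the random point $(\alpha,\tau)$.

Since $R/\vartheta^2=\chi_{n-1}^2$, we obtain $R=\tau^2+o_P(1)$ and $V=1+o_P(1)$. By Lemma \ref{lem:poisson}, or trivially if $\lambda=0$, we have $k/n=M/n+o_P(1)=\ell/(\alpha\tau)+o_P(1)$. Hence the compact set
\[
 \mathcal Z_\ell:=\{(\alpha,\tau)\in[c,C]^2:\ V=1,\ D=1-\ell/(\alpha\tau)\}
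\]
is nonempty, and the distance of $(\alpha,\tau)$ from it tends to 0 in probability. By Step 1, $\mathcal Z_0$ consists of one point $(\alpha_0,\tau_0)$, which is the unique solution of $V=D=1$. In particular,
\begin{equation}\label{eq:zero}
 \omega\to1/\alpha_0\quad\text{and}\quad R\to\tau_0^2\qquad\text{in probability if }\lambda=o(\sqrt n).
\end{equation}

\emph{Step 3: proof of (ii).} The first claim follows from \eqref{eq:zero} and Theorem \ref{th:corr}. By compactness, $\mathcal Z_\ell$ shrinks to $(\alpha_0,\tau_0)$ as $\ell\downarrow0$. For $\ell>0$ its points lie on the curve of Step 1 and have $D<1$, so they have $\alpha>\alpha_0$. Since $\tau'(\alpha_0)<0$, the maximum of $\tau$ over $\mathcal Z_\ell$ is strictly less than $\tau_0$ for some small $\ell>0$. Thus $R(\ell\sqrt n)\le\tau_0^2-c$ with probability tending to 1.

\emph{Step 4: proof of (i).} Let $\lambda=0$. From \eqref{eq:lln}, the relation $h=\vartheta(\alpha s-g)$ and the bounds on $g_0$ and $\|g\|_\infty$, we get in probability
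\begin{equation}\label{eq:limits}
 R-\|h_A\|^2\to\tau_0^2U_0,\qquad\frac{s_A^\top h_A}{\sqrt n}\to\tau_0(\alpha_0-F_0),\qquad\frac{s^\top h}{\sqrt n}\to-\frac{\sigma^2}{\alpha_0\tau_0},\qquad\|h\|_\infty\to0 .
\end{equation}
Here $S=I-h_Ah_A^\top/R$, so that
\begin{equation}\label{eq:mu}
 \frac{\omega^2\mu^2}n=1+\frac{(s_A^\top h_A)^2}{n(R-\|h_A\|^2)}\to q_0^2:=1+\frac{(F_0-\alpha_0)^2}{U_0}.
\end{equation}
Both $S^{-1/2}-I$ and $S^{-1}-I$ are $O_P(1)$ multiples of $h_Ah_A^\top$. Hence $\|S^{-1/2}\zeta-\zeta\|_\infty$ and $\|S^{-1/2}\nu\|_\infty$ are $O_P(\|h\|_\infty+n^{-1/2})$. By \eqref{eq:delta0},
\begin{equation}\label{eq:velocity}
 s_j\delta_j=\frac\omega{\mu\chi_3}(\zeta_j'+e_j),\qquad\max_{j\in A}|e_j|=o_P(1),
\end{equation}
where the $\zeta_j'=s_j\zeta_j$ are iid standard normal and independent of $\Xi$ and $\chi_3$.

For fixed $a\in\R$, put $\xi_j=(\zeta_j'+a)^+$, $m_a=E\xi_j$ and $T_a=n^{3/2}\min_{j\in A}|b_j|/\xi_j$. Fix $x>0$, and let $z_j=xn^{-3/2}s_j\xi_j$ for $j\in A$. Then $T_a>x$ exactly when $b_A-z$ lies in the open orthant with signs $s_A$. As a function of $b_A$, the density \eqref{eq:density} is proportional to
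\[
 f(b_A)=R^{-(n+1)/2}\exp\Big(-\frac{\alpha^2(s^\top h)^2}{2\sigma^2}\Big)\Big(n(R-\|h_A\|^2)+(s_A^\top h_A)^2\Big).
\]
Translating the orthant by $z$, with $A,s,\omega,\xi$ fixed, gives the two identities
\begin{equation}\label{eq:translate}
 P\{T_a>x\}=E\,\frac{f(b_A+z)}{f(b_A)},\qquad 1=E\Big[\frac{f(b_A-z)}{f(b_A)};\ T_a>x\Big].
\end{equation}
By Chebyshev's inequality given $\Xi$, and by \eqref{eq:limits}, we have $\|z\|=O_P(1/n)$ and, in probability,
\[
 \sqrt n\,s_A^\top z\to xm_a,\qquad n\,h_A^\top z\to xm_a\tau_0(\alpha_0-F_0).
\]
Replacing $b_A$ by $b_A\pm z$ changes the last factor of $f$ by a factor $1+o_P(1)$. Therefore
\[
 \log\frac{f(b_A\pm z)}{f(b_A)}=\pm\Big(\frac{n\,h_A^\top z}R+\frac{\alpha^2(s^\top h)(s_A^\top z)}{\sigma^2}\Big)+o_P(1)=\mp\frac{xm_aF_0}{\tau_0}+o_P(1).
\]
The ratios are nonnegative. The first identity in \eqref{eq:translate} thus gives $\liminf P\{T_a>x\}\ge\exp(-xm_aF_0/\tau_0)$, and the second gives the matching upper bound for the limit superior. So $T_a\to\tau_0\mathcal E/(m_aF_0)$ weakly, and $T_a$ is independent of $\chi_3$.

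For each $a>0$, \eqref{eq:lastknot} and \eqref{eq:velocity} show that $n^{3/2}\lambda_*\omega/(\mu\chi_3)$ lies between $T_a$ and $T_{-a}$ with probability tending to 1. Let $a\downarrow0$, and use $m_0=(2\pi)^{-1/2}$ together with \eqref{eq:zero} and \eqref{eq:mu}. This gives
\[
 n\lambda_*\omega\longrightarrow\frac{\sqrt{2\pi}\,\alpha_0\tau_0q_0}{F_0}\,\chi_3\,\mathcal E\qquad\text{weakly}.
\]
Since $n\,\GCV(\lambda_*)=(n\lambda_*\omega)^2$, assertion (i) follows from Theorem \ref{th:corr}.

\emph{Step 5: proof of (iii).} Let $\lambda=x/\sqrt n$ and $x_0=x/(\alpha_0\tau_0)$. For each fixed $j\ge0$, condition (I), and hence \eqref{eq:zero}, also holds for the model with $n-j$ observations and the same $p$ and $\beta$. By a diagonal argument there are $\epsilon_n\downarrow0$ such that
\[
 \mathcal A_n=\{|x\omega/\sqrt R-x_0|\le\epsilon_n,\ \omega\le C\}
\]
has probability tending to 1 under $f_{n-j}$ for every $j$. On $\mathcal A_n$ we have $k+\mu^2\ge cn$. So \eqref{eq:ratio} yields, uniformly on $\mathcal A_n$,
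\[
 f_{n-j}=(1+o(1))\,x_0^{-j}\,k(k-1)\cdots(k-j+1)\,f_n .
\]
Integrating over $\mathcal A_n$ shows that the $j$th factorial moment of $k1_{\mathcal A_n}$ tends to $x_0^j$. This implies the Poisson limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
(i) We work on the intersection of $\cG$ with the event of Theorem \ref{th:unif} for $\eta=1/n$. If $k(\lambda)<m$, then $M\le2m$ for large $n$. By \eqref{eq:apriori}, this implies
\[
 \lambda=\frac{M\sqrt R}{\sqrt n\,\omega}\le x_n:=\exp(C\sqrt\Lambda)\,\frac m{\sqrt n}.
\]
So all discarded penalties lie in $[0,x_n]$, and $2x_n$ is not discarded. By \eqref{eq:Rflat}, the oscillation of $R$ on $[0,2x_n]$ is $o_P(1)$. Hence the restricted and the unrestricted minimum of $R$ differ by $o_P(1)$. As $R\ge\sigma^2$, Corollary \ref{cor:oracle} gives the assertion.

(ii) Choose $x>0$ with $x^2/\alpha_0^2<\sigma^2/3$. By Theorem \ref{th:iso}(iii) and \eqref{eq:zero}, the event that $k(x/\sqrt n)\ge m$ and $\GCV(x/\sqrt n)\le\sigma^2/3$ has a positive limiting probability. On this event, up to a set of probability $o(1)$, \eqref{eq:lower} forces $k(\hat\lambda_m)<C\log n$. As in part (i), it follows that $\hat\lambda_m\le C\log n/\sqrt n$. Thus $R(\hat\lambda_m)=\tau_0^2+o_P(1)$ on this event, by \eqref{eq:Rflat} and \eqref{eq:zero}. By Theorem \ref{th:iso}(ii), the rule is not asymptotically optimal.
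\end{proof}

\end{document}
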